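\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Auni}{\mathcal{A}^{\mathrm{uni}}}
\newcommand{\Athin}{\mathcal{A}^{\mathrm{thin}}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\la}{\underline{\alpha}}
\newcommand{\ub}{\overline{\beta}}
\newcommand{\lb}{\underline{\beta}}
\newcommand{\ud}{\overline{\lambda}}
\newcommand{\dd}{\,\mathrm{d}}
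\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Uniform probability on the natural numbers:\\ what thinning determines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kerkvliet and Meester call a finitely additive probability weakly thinnable if it is multiplicative under thinning by every set with a natural density and satisfies two further conditions. They showed that this determines the probability of exactly the sets with a uniform logarithmic density. We strengthen their theorem to a classification. Every weakly thinnable probability is a restriction of a logarithmic Banach limit, so it is coherent and extends to all sets, and we find all possible probabilities of every set. The conclusion holds under a much weaker hypothesis: thinning by the multiples of $3$ and by their complement is enough. We give an exact criterion for such a reduction. We also classify the probabilities that satisfy the thinning condition alone. Apart from one point mass they all extend natural density, and they have their own, strictly smaller, domain of uniqueness. These results answer the six questions on weak thinnability listed by Kerkvliet and Meester.
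\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

A natural number cannot be drawn uniformly at random if probability is countably additive. Following de Finetti \cite{deF}, one can settle for finite additivity and let the probability of a set be its natural density whenever that exists. This decides nothing about the other sets. Their possible probabilities fill the interval between P\'olya's minimal and maximal density \cite{Pol,SZ2}.

Kerkvliet and Meester \cite{KM} proposed a stronger notion of uniformity, weak thinnability. Its central condition says that a uniform number, conditioned to lie in a set with a density, has a uniform rank within that set. They found the sets whose probability is determined by this notion. They left open which values the other sets can receive, whether weakly thinnable measures are coherent or extendable, and whether the ordering condition in their definition is needed.

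\medskip\noindent
\textbf{Main goal:} describe all weakly thinnable probability measures, and find out how much of their definition is responsible for uniqueness.

\medskip
We use the framework of \cite{KM}. Let $\cM$ be the algebra of locally finite unions of intervals $[a,b)\subseteq[0,\infty)$. (Local finiteness is implicit in \cite{KM}; it is needed for $\cM$ to be an algebra.) Identifying $n$ with $[n-1,n)$ turns the power set of $\NN$ into a subalgebra $\cM_\NN$. Write $m$ for Lebesgue measure and $L^\infty$ for the real space $L^\infty[0,\infty)$. For $A,B\in\cM$ and $f\in L^\infty$ set
\[
S_A(x):=m(A\cap[0,x)),\qquad A\circ B:=\{x\in A: S_A(x)\in B\},\qquad
\rho_f(x):=\frac1x\int_0^x f(y)\dd y .
\]
We write $A$ for $1_A$ in subscripts and in the arguments of functionals. Let $\cC$ be the collection of $A\in\cM$ for which the natural density $\lambda(A):=\lim_{x\to\infty}\rho_A(x)$ exists.

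\begin{definition}[\cite{KM}]
An \emph{$f$-system} is a nonempty $\cF\subseteq\cM$ that is closed under complements and finite disjoint unions. A \emph{probability pair} $(\cF,\mu)$ consists of an $f$-system and a finitely additive $\mu:\cF\to[0,1]$ of total mass $1$. It is \emph{coherent} if $\sum_i a_i\mu(A_i)\le\sup\sum_i a_i1_{A_i}$ for all finite families $a_i\in\mathbb{R}$, $A_i\in\cF$. A member of a collection $P$ of pairs is \emph{canonical} with respect to $P$ if it agrees with every member of $P$ on their common domain.
\end{definition}

\begin{definition}
A pair $(\cF,\mu)$ is \emph{thinnable by} $C\in\cM$ if $C\circ A\in\cF$ and $\mu(C\circ A)=\mu(C)\mu(A)$ for all $A\in\cF$. (Taking $A=[0,\infty)$ shows that $C\in\cF$.) As in \cite{KM}, a \emph{weakly thinnable pair} (WTP) is a pair with the following properties.
\begin{description}
\item[P1] It is thinnable by every $C\in\cC$.
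\item[P2] If $A,B\in\cF$ and $S_B\le S_A$ everywhere, then $\mu(B)\le\mu(A)$.
\item[P3] $\mu([c,\infty))=1$ for all $c\ge0$.
\end{description}
The collection of all WTPs is denoted by $WT$.
\end{definition}

We need three sublinear functionals on $L^\infty$: upper density, upper uniform logarithmic density and P\'olya's maximal density. They are
\begin{gather*}
\ud(f):=\limsup_{x\to\infty}\rho_f(x),\qquad
\ua(f):=\limsup_{R\to\infty}\,\sup_{x\ge1}\frac1{\log R}\int_x^{Rx}\frac{f(y)}{y}\dd y,\\
\pi(f):=\sup_{\theta>1}\,\limsup_{x\to\infty}\frac1{(\theta-1)x}\int_x^{\theta x}f(y)\dd y .
\end{gather*}
Put $\la(f):=-\ua(-f)$ and $\Auni:=\{A\in\cM:\la(A)=\ua(A)\}$, and let $\alpha(A)$ be the common value. The main theorem of \cite{KM} states that $(\Auni,\alpha)$ is a coherent WTP that extends to a WTP on $\cM$, and that it is the largest canonical pair, both among all WTPs and among the coherent ones.

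We weaken the hypothesis as follows. For $\cG\subseteq\cC$, let $WT(\cG)$ be the collection of pairs that are thinnable by every $C\in\cG$ and satisfy $\mu(A)\le\ud(A)$ for all $A\in\cF$. This bound holds for every WTP (\cite[Section 2]{KM}; see also Theorem \ref{thm:density}), so $WT\subseteq WT(\cG)$. Let $\Gamma(\cG)$ be the multiplicative subgroup of $(0,\infty)$ generated by the nonzero numbers $\lambda(C)$, $C\in\cG$.

Throughout, $\phi\le p$ means that $\phi$ is a linear functional on $L^\infty$ dominated by $p$. We say that $\phi$ \emph{induces} $(\cF,\mu)$ if $\mu(A)=\phi(A)$ for all $A\in\cF$.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $\cG\subseteq\cC$ contain two disjoint sets of positive density. If $\Gamma(\cG)$ is dense in $(0,\infty)$, then the following holds for $P=WT(\cG)$, and also for $P=WT$.
\begin{itemize}
\item[1] Every pair in $P$ is induced by some $\phi\le\ua$, and every $\phi\le\ua$ induces a WTP on $\cM$. In particular, every pair in $P$ is coherent and extends to a WTP on $\cM$.
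\item[2] For every $A\in\cM$,
\[
\{\mu(A):(\cF,\mu)\in P,\ A\in\cF\}=[\la(A),\ua(A)].
\]
\item[3] The pair $(\Auni,\alpha)$ lies in $P$, and a pair in $P$ is canonical if and only if it is a restriction of $(\Auni,\alpha)$.
\end{itemize}
If $\Gamma(\cG)$ is not dense, then $(\Auni,\alpha)$ is not canonical with respect to $WT(\cG)$.
\end{theorem}

Parts 1 and 3 with $P=WT$ contain the theorem of \cite{KM}, which we do not use. A single split $\cG=\{C,C^c\}$ with $\lambda(C)=c\in(0,1)$ suffices exactly when $\log c/\log(1-c)$ is irrational. Thus the multiples of $3$ and their complement suffice, while the even and the odd numbers do not.

Our second result keeps P1 and drops both P2 and P3. The point mass $\mu(A)=1_A(0)$ satisfies P1 trivially. Let $TH$ be the collection of all pairs that satisfy P1 and are not a restriction of this point mass. Write $D_af(x):=f(ax)$. For a sublinear $p$ and a subgroup $\Gamma$ of $(0,\infty)$ set
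\begin{equation}
\label{eq:pGamma}
p_\Gamma(f):=\inf\Big\{p\Big(\frac1n\sum_{i=1}^nD_{a_i}f\Big): n\in\NN,\ a_1,\dots,a_n\in\Gamma\Big\}.
\end{equation}
Define $\ub:=\pi_{(0,\infty)}$, $\lb(f):=-\ub(-f)$ and $\Athin:=\{A\in\cM:\lb(A)=\ub(A)\}$.

\begin{theorem}
\label{thm:alone}
The following holds.
\begin{itemize}
\item[1] Every pair in $TH$ is induced by some $\phi\le\ub$, and every $\phi\le\ub$ induces a pair in $TH$ on $\cM$. In particular, every pair in $TH$ is coherent and extends natural density.
\item[2] The values that pairs in $TH$ give to $A\in\cM$ form the interval $[\lb(A),\ub(A)]$.
\item[3] We have $\cC\subsetneq\Athin\subsetneq\Auni$, and the restriction of $\alpha$ to $\Athin$ is the largest canonical pair with respect to $TH$.
\end{itemize}
\end{theorem}

Apart from \cite{KM}, the closest work concerns measures defined on all subsets of $\NN$. Van Douwen \cite{vD}, whose work inspired the operation $\circ$, studied their invariance properties. He characterized the extensions of density by invariance under certain permutations; see also Sleziak and Ziman \cite{SZ1}. That $\pi$ is the upper envelope of these extensions is shown in \cite{SZ2,LMS}, building on \cite{Pol}, and for $L^\infty$ by Kunisada \cite{Ku1}. After the substitution $x=e^t$, the functionals $\phi\le\ua$ become continuous analogues of Banach limits; see Lorentz \cite{Lor} and Kunisada \cite{Ku2}. These functionals are therefore known. Our contribution is to derive them from thinning, on domains that need not be closed under intersections, permutations or dilations.

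Section \ref{sec:thinning} states the two results behind both theorems. Section \ref{sec:pair} gives a converse to the uniqueness of $\alpha$ and determines all sets by which $\alpha$ can be thinned. Section \ref{sec:alone} compares $TH$ with $WT$. The proofs are collected in Section \ref{sec:proofs}, and Section \ref{sec:discussion} returns to the questions of \cite{KM}.

\section{Thinning and invariant functionals}
\label{sec:thinning}

The only role of P3 is to exclude the point mass.

\begin{proposition}
\label{prop:P3}
A pair lies in $TH$ if and only if it satisfies P1 and P3.
\end{proposition}

Condition P1 does not prescribe the value $\mu(C)$ for $C\in\cC$. In \cite{KM} the equality $\mu(C)=\lambda(C)$ is obtained with the help of P2. We show that thinning forces it.

\begin{theorem}
\label{thm:density}
If $(\cF,\mu)\in TH$, then $\mu(A)\le\pi(A)$ for all $A\in\cF$, and $\mu=\lambda$ on $\cC$. If P2 holds as well, then $\mu(A)\le\ud(A)$ for all $A\in\cF$.
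\end{theorem}

For $\cF=\cC$ this characterizes natural density: apart from the point mass at $0$, it is the only probability measure on $\cC$ that is multiplicative for $\circ$.

The bounds $\pi$ and $\ud$ can be treated together. Let
\[
\cN:=\{h\in L^\infty:\rho_h(x)\to0\text{ as }x\to\infty\}.
\]

\begin{definition}
A \emph{gauge} is a sublinear $p:L^\infty\to\mathbb{R}$ such that $p(f)\le\esssup f$ and $p(D_af)=p(f)$ for all $f$ and all $a>0$. It is a \emph{density gauge} if it vanishes on $\cN$.
\end{definition}

Both $\ud$ and $\pi$ are density gauges.

\begin{theorem}
\label{thm:rep}
Let $p$ be a density gauge, let $\cG\subseteq\cC$ contain two disjoint sets of positive density, and put $\Gamma:=\Gamma(\cG)$. Let $P$ be the collection of pairs that are thinnable by every $C\in\cG$ and satisfy $\mu(A)\le p(A)$ for all $A\in\cF$.
\begin{itemize}
\item[1] Every pair in $P$ is induced by some $\phi\le p_\Gamma$, and every $\phi\le p_\Gamma$ induces a pair in $P$ on $\cM$.
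\item[2] The values that pairs in $P$ give to $A\in\cM$ form the interval $[-p_\Gamma(-1_A),p_\Gamma(1_A)]$.
\item[3] The sets for which this interval is a point form the domain of a pair in $P$. A pair in $P$ is canonical if and only if it is a restriction of this one.
\end{itemize}
\end{theorem}

The obstacle in the proof is that overlapping members of an $f$-system cannot be combined. Thinning moves copies of them into disjoint sets, where they can. Disjoint unions of thinned copies of one set occur in the uniqueness proof of \cite{KM}, and interleaved copies of several sets occur in \cite{SZ2}. We need one further observation: two disjoint thinning sets generate arbitrarily many disjoint ones of \emph{equal} density.

\section{The pair $(\Auni,\alpha)$}
\label{sec:pair}

The link between Theorem \ref{thm:rep} and logarithmic density is the following computation.

\begin{proposition}
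\label{prop:dense}
Let $\Gamma$ be a subgroup of $(0,\infty)$. If $\Gamma$ is dense, then $\ud_\Gamma=\ua$. Otherwise there is an $A\in\Auni$ with $\ud_\Gamma(A)>\alpha(A)$.
\end{proposition}

Weak thinnability forces agreement with $\alpha$. For coherent pairs there is a converse.

\begin{theorem}
\label{thm:converse}
Every coherent pair that extends $(\Auni,\alpha)$ is a restriction of a WTP on $\cM$. In particular, a pair $(\cM,\mu)$ is a WTP if and only if $\mu$ extends $\alpha$. There is an incoherent pair that extends $(\Auni,\alpha)$.
\end{theorem}

The main theorem tells us how far the family of thinning sets can be reduced. The next result tells us exactly how far it can be enlarged.

\begin{theorem}
\label{thm:largest}
For $C\in\cM$ the following are equivalent.
\begin{itemize}
\item[(a)] There is a $c\in[0,1]$ with $\ua(|\rho_C-c|)=0$.
\item[(b)] Every WTP on $\cM$ is thinnable by $C$.
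\item[(c)] The pair $(\Auni,\alpha)$ is thinnable by $C$.
\end{itemize}
\end{theorem}

For example, $\bigcup_{n\ge1}[2^{n^2},2^{n^2+1})$ has no natural density but satisfies (a) with $c=0$. A member of $\Auni$ that fails (c) was given in \cite[Section 6.2]{KM}.

\section{Thinning without ordering}
\label{sec:alone}

For sets with few endpoints, P2 has no effect on the possible probabilities. For other sets its effect can be as large as possible.

\begin{proposition}
\label{prop:compare}
If the number of boundary points of $A\in\cM$ in $[x,2x]$ is bounded over $x\ge1$, then $[\lb(A),\ub(A)]=[\la(A),\ua(A)]$. On the other hand, there is an $A\in\Auni$ with $\alpha(A)=0$ and $[\lb(A),\ub(A)]=[0,1]$.
\end{proposition}

By the first part, the set $\bigcup_{n\ge0}[d\,10^n,(d+1)10^n)$ of numbers with leading digit $d$ lies in $\Athin\setminus\cC$ and has probability $\log_{10}(1+1/d)$. So Benford's law follows from P1 once the point mass is excluded. For an earlier finitely additive approach to that law, see Bumby and Ellentuck \cite{BE}. The second part adapts the dense open sets of small measure with which Rudin \cite{Rud} and Granirer \cite{Gra} found invariant means that are not topologically invariant.

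Call a pair \emph{scale invariant} if $\mu(aA)=\mu(A)$ whenever $a>0$ and $A,aA\in\cF$.

\begin{proposition}
\label{prop:scale}
Every pair in $TH$ is scale invariant. A scale invariant pair $(\cM,\mu)$ lies in $TH$ if and only if $\mu$ extends $\lambda$, and it is a WTP if and only if $\mu(A)\le\ud(A)$ for all $A\in\cM$. There is a scale invariant pair on $\cM$ that satisfies P3 but not P1.
\end{proposition}

\begin{remark}
Every result above except Proposition \ref{prop:scale}, which dilates sets by real factors, also holds on $\NN$, that is, with $\cM_\NN$ in place of $\cM$ and integer $c$ in P3. Our constructions produce sets with integer endpoints when they start from such sets. The examples in Propositions \ref{prop:dense} and \ref{prop:compare} are moved into $\cM_\NN$ by Lemma \ref{lem:round}, because adding an element of $\cN$ changes none of the functionals involved.
\end{remark}

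\section{Proofs}
\label{sec:proofs}

We use the Hahn--Banach theorem, including its consequence that $\{\phi(f):\phi\le p\}=[-p(-f),p(f)]$ for sublinear $p$. We also use the Markov--Kakutani theorem: commuting continuous affine self-maps of a nonempty compact convex subset of a Hausdorff locally convex space have a common fixed point. A \emph{mean} is a positive linear functional $\phi$ on $L^\infty$ with $\phi(1)=1$. Pairs induced by means are coherent.

If $p$ is a gauge, then $|p(f)-p(g)|\le\|f-g\|_\infty$, we have $p(f+t)=p(f)+t$ for constants $t$, and every $\phi\le p$ is a mean. If $p$ is a density gauge and $h\in\cN$, then also $p(f+h)=p(f)$, and $\phi(h)=0$ for every $\phi\le p$.

Every probability pair is monotone, since $B\setminus A=(B^c\cup A)^c\in\cF$ for $A\subseteq B$ in $\cF$. Substitution gives
\begin{equation}
\label{eq:compose}
S_{A\circ B}(x)=S_B(S_A(x)).
\end{equation}
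Hence $\circ$ is associative, $\cC$ is closed under $\circ$, and $\lambda$ is multiplicative. If $m(Y)=\infty$, then $S_Y$ maps $Y$ bijectively onto $[0,\infty)$, preserving order and measure, so
\begin{equation}
\label{eq:collapse}
Z=Y\circ S_Y(Z)\qquad\text{for }Z\in\cM,\ Z\subseteq Y.
\end{equation}
Finally, let $A,C\in\cM$ and $c\in[0,1]$, and read $cD_c1_A$ as $0$ if $c=0$. Since $S_A$ is $1$-Lipschitz, \eqref{eq:compose} gives $|S_{C\circ A}(x)-S_A(cx)|\le|S_C(x)-cx|$. In other words,
\begin{equation}
\label{eq:thin}
u:=1_{C\circ A}-cD_c1_A\quad\text{satisfies}\quad|\rho_u|\le|\rho_C-c|.
\end{equation}
In particular, $u\in\cN$ if $C\in\cC$ and $c=\lambda(C)$.

\begin{proof}[Proof of Proposition \ref{prop:P3}]
The point mass fails P3. Conversely, assume P1, so that $\cC\subseteq\cF$. From $[0,c)\circ[0,c)=[0,c)$ we get $\mu([0,c))\in\{0,1\}$. Suppose $\mu([c,\infty))=1$ for some $c>0$. The $n$-fold $\circ$-product of $[c,\infty)$ is $[nc,\infty)$, so P3 follows from P1 and monotonicity. Otherwise $\mu([0,c))=1$ for all $c>0$. Each $A\in\cF$ or its complement contains such an interval, so $\mu(A)=1_A(0)$.
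\end{proof}

The next lemma is a known property of maximal density \cite{Pol,Ku1}. We include the short argument.

\begin{lemma}
\label{lem:polya}
If $\pi(f)<b$, then $f\le b+h$ for some $h\in\cN$.
\end{lemma}

\begin{proof}
Choose $1\le X_1<X_2<\cdots$ tending to infinity such that $f$ has average at most $b$ on $[x,(1+1/n)x)$ for all $x\ge X_n$. Put $y_1:=X_1$ and $y_{k+1}:=(1+1/n)y_k$, where $n$ is the largest index with $X_n\le y_k$. Then $y_k\to\infty$ and $y_{k+1}/y_k\to1$. Let $h:=f-b$ on $[0,y_1)$. On each $[y_k,y_{k+1})$ let $h$ be $f$ minus its average over that interval. Then $f\le b+h$, and for $x\in[y_k,y_{k+1})$ we have $\int_0^xh=O(1+y_{k+1}-y_k)=o(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We have $\cC\subseteq\cF$, and bounded sets have probability zero by Proposition \ref{prop:P3}. The idea is to use \eqref{eq:collapse} to collapse an irregular set to a union of long intervals, whose probability can be computed.

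\medskip\noindent
\textbf{Step 1} We show that $\lambda(Z)=0$ implies $\mu(Z)=0$.

All subsets of $Z$ in $\cM$ lie in $\cC$. Splitting $Z\cap[1,\infty)$ according to the parity of $\lfloor\log_2x\rfloor$ and discarding a bounded part, we may assume that
\[
Z\subseteq\bigcup_{k\ge0}[2x_k,x_{k+1}),\qquad x_k=4^kx_0,
\]
where $x_0\in\NN$ is a power of $2$. Put $z_k:=m(Z\cap[2x_k,x_{k+1}))$, $z_{-1}:=0$ and $w_k:=\lceil\sqrt{x_k(1+z_k)}\,\rceil$. Since $z_k=o(x_k)$, we have $z_k=o(w_k)$ and $w_k=o(x_k)$.

Fix $q\in\NN$. After discarding another bounded part of $Z$ and increasing $x_0$ accordingly, we have $w_k+q(z_k+z_{k-1})\le x_k$ for all $k$. For $0\le j<q$ set
\[
Y_j:=Z\cup\bigcup_{k\ge0}\big[x_k,\ x_k+w_k+jz_k+(q-1-j)z_{k-1}\big).
\]
The $k$th added interval lies in $[x_k,2x_k)$. The set $Y_j$ has infinite measure and density zero, and
\[
S_{Y_j}(2x_k)=s_k+jz_k,\qquad\text{where } s_k:=\sum_{i\le k}w_i+q\sum_{i<k}z_i.
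\]
Therefore
\[
B_j:=S_{Y_j}(Z)=\bigcup_{k\ge0}[s_k+jz_k,\ s_k+(j+1)z_k).
\]
The sets $B_j$ are disjoint because $s_{k+1}\ge s_k+qz_k$. They have density zero because $\sum_{i\le k}z_i=o(s_k)$, so they lie in $\cF$. By \eqref{eq:collapse} and P1,
\[
\mu(Z)=\mu(Y_j)\mu(B_j)\le\mu(B_j).
\]
Summing over $j$ gives $q\mu(Z)\le1$, and $q$ was arbitrary.

\medskip\noindent
\textbf{Step 2} We compute the probability of regular unions of intervals.

Let $\ell_0\le\ell_1\le\cdots$ be positive integers with $\ell_k=o(L_k)$, where $L_k:=\sum_{i<k}\ell_i$. For $n\ge2$ and $0\le j<n$ put
\[
E_{n,j}:=\bigcup_{k\ge0}[nL_k+j\ell_k,\ nL_k+(j+1)\ell_k).
\]
These $n$ sets partition $[0,\infty)$, and each has density $1/n$. With $\ell_{-1}:=0$, let
\[
W:=\bigcup_{k\ge0}[nL_k,\ nL_k+\ell_k-\ell_{k-1}).
\]
Since $S_W(nL_{k+1})=\ell_k$, we have $\lambda(W)=0$, so $\mu(W^c)=1$ by Step 1. Every $x\in[nL_k+\ell_k,nL_{k+1})$ lies in $W^c$ and satisfies $S_{W^c}(x)=x-\ell_k$. Hence \eqref{eq:collapse} gives $E_{n,j+1}=W^c\circ E_{n,j}$ for $j\le n-2$. By P1 the $n$ sets have the same probability, so
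\begin{equation}
\label{eq:stripes}
\mu(E_{n,j})=1/n.
\end{equation}

\medskip\noindent
\textbf{Step 3} We show that $\mu(A)\le\pi(A)$ for $A\in\cF$.

We may assume $\pi(A)<1$. Take positive integers $r<q$ and a number $b$ with $\pi(A)<b<r/q$. By Lemma \ref{lem:polya}, $1_A\le b+h$ with $h\in\cN$. The function $e(x):=\sup_{y\le2x}|\int_0^yh|$ is nondecreasing and is $o(x)$. Define new sequences by
\[
x_0:=0,\qquad \ell_k:=1+\big\lfloor\sqrt{x_k(1+e(x_k))}\big\rfloor,\qquad x_{k+1}:=x_k+2q\ell_k.
\]
Then $(\ell_k)$ is as in Step 2, $x_k=2qL_k$ and $e(x_k)=o(\ell_k)$. Let $I_k$ and $I_k'$ be the left and right halves of $[x_k,x_{k+1})$, and put $H:=\bigcup_kI_k$. By \eqref{eq:stripes} with $n=2q$, we have $\mu(H)=\mu(H^c)=1/2$.

For large $k$ we have $x_{k+1}\le2x_k$ and
\[
m(A\cap I_k)\le bq\ell_k+2e(x_k)\le r\ell_k,
\]
and likewise for $I_k'$. So we can choose $F\subseteq H$ and $F'\subseteq H^c$ in $\cM$ such that $A\setminus(F\cup F')$ is bounded and
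\[
m(F\cap I_k)=m(F'\cap I_k')=r\ell_k\qquad\text{for all }k.
\]
As $x_{k+1}/x_k\to1$, the sets $F$, $F'$, $F\cup H^c$ and $H\cup F'$ lie in $\cC$. The last two have measure $(r+q)\ell_k$ in $[x_k,x_{k+1})$. Thus \eqref{eq:collapse} gives
\[
F=(F\cup H^c)\circ\bigcup_{j=0}^{r-1}E_{r+q,j},\qquad
F'=(H\cup F')\circ\bigcup_{j=q}^{r+q-1}E_{r+q,j}.
\]
By P1 and \eqref{eq:stripes}, both $\mu(F)$ and $\mu(F')$ solve the equation $t=(t+\frac12)\frac r{r+q}$. Its only solution is $t=r/(2q)$. Adding a bounded set to $F\cup F'$ and using monotonicity, we find $\mu(A)\le r/q$. Now let $r/q\downarrow\pi(A)$.

\medskip\noindent
\textbf{Step 4} We derive the other assertions.

For $C\in\cC$ we have $\pi(C)=\lambda(C)$, so Step 3 for $C$ and $C^c$ gives $\mu(C)=\lambda(C)$. Assume P2, and argue as in \cite{KM}. If $\ud(A)<b<1$, take $Y\in\cC$ of density $b$. After adding a bounded initial interval to $Y$, we have $S_A\le S_Y$ everywhere. Hence $\mu(A)\le\mu(Y)=b$.
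\end{proof}

Formula \eqref{eq:pGamma} is the classical device for producing invariant functionals; see Agnew and Morse \cite{AM}.

\begin{lemma}
\label{lem:inv}
If $p$ is a gauge, then $p_\Gamma$ is sublinear. Moreover, $\phi\le p_\Gamma$ if and only if $\phi\le p$ and $\phi D_a=\phi$ for all $a\in\Gamma$.
\end{lemma}

\begin{proof}
The averages $Q=\frac1n\sum_iD_{a_i}$ with $a_i\in\Gamma$ commute, are closed under products, and satisfy $-\|f\|_\infty\le p(Qf)\le p(f)$. So $p(QQ'(f+g))\le p(Qf)+p(Q'g)$, which gives subadditivity. Positive homogeneity is clear. If $\phi\le p$ is invariant, then $\phi(f)=\phi(Qf)\le p(Qf)$ for every $Q$. Conversely, $p_\Gamma\le p$, and $Q=\frac1n\sum_{i=0}^{n-1}D_{a^i}$ satisfies $\|Q(f-D_af)\|_\infty\le2\|f\|_\infty/n$. Hence $p_\Gamma(\pm(f-D_af))\le0$, and every $\phi\le p_\Gamma$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
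Let $(\cF,\mu)\in P$. For $C\in\cG$ we have $\mu(C)\le p(C)=\lambda(C)$, and the same holds for $C^c$. So $\mu(C)=\lambda(C)$.

\medskip\noindent
\textbf{Step 1} We show that for $A_1,\dots,A_n\in\cF$ and real $a_1,\dots,a_n$,
\begin{equation}
\label{eq:dom}
\sum_{i=1}^na_i\mu(A_i)\le p(f),\qquad\text{where } f:=\sum_{i=1}^na_i1_{A_i}.
\end{equation}

Writing $1_{A_i}=1-1_{A_i^c}$ when $a_i<0$ reduces this to positive coefficients. By continuity and homogeneity we may take them to be integers. By repeating sets we may take them all equal to $1$.

Let $C,C'\in\cG$ be disjoint and of positive density. Let $C_i$ be the $\circ$-product of $n$ factors, of which the $i$th is $C$ and the others are $C'$. Each $C_i$ has density $w:=\lambda(C)\lambda(C')^{n-1}>0$. For $i<j$ we have $C_i\subseteq Y\circ C$ and $C_j\subseteq Y\circ C'$, where $Y$ is the product of $i-1$ factors $C'$ and the empty product is $[0,\infty)$. So the $C_i$ are disjoint. Repeated thinning gives $C_i\circ A_i\in\cF$ and $\mu(C_i\circ A_i)=w\mu(A_i)$. Hence
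\[
B:=\bigcup_{i=1}^nC_i\circ A_i\in\cF,\qquad \mu(B)=w\sum_{i=1}^n\mu(A_i).
\]
By \eqref{eq:thin}, $1_B-wD_wf\in\cN$. Therefore $\mu(B)\le p(B)=wp(f)$, which is \eqref{eq:dom}.

\medskip\noindent
\textbf{Step 2} We find an invariant extension.

Applying \eqref{eq:dom} to $f$ and $-f$ shows that $\mu$ defines a linear functional on the span of $\{1_A:A\in\cF\}$, dominated by $p$. By Hahn--Banach, the set
\[
K:=\{\phi\le p:\phi\text{ induces }(\cF,\mu)\}
\]
is nonempty. It is convex, and weak$^*$ compact by the Banach--Alaoglu theorem. Let $\phi\in K$ and let $C\in\cG$ have density $c>0$. Then $\phi D_c\le p$, and \eqref{eq:thin} gives
\[
\phi(D_c1_A)=c^{-1}\mu(C\circ A)=\mu(A)\qquad\text{for }A\in\cF.
\]
So the commuting, affine, weak$^*$ continuous maps $\phi\mapsto\phi D_c$ send $K$ into itself. By Markov--Kakutani they have a common fixed point $\phi$. It is invariant under all of $\Gamma$, so $\phi\le p_\Gamma$ by Lemma \ref{lem:inv}.

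\medskip\noindent
\textbf{Step 3} We complete the proof.

Any $\phi\le p_\Gamma$ is a $\Gamma$-invariant mean that is dominated by $p$ and vanishes on $\cN$. By \eqref{eq:thin},
\begin{equation}
\label{eq:product}
\phi(C\circ A)=\lambda(C)\phi(A)=\phi(C)\phi(A)\qquad\text{for }C\in\cG,\ A\in\cM.
\end{equation}
This proves part 1, and part 2 follows by Hahn--Banach. The sets on which all $\phi\le p_\Gamma$ agree form an $f$-system. By \eqref{eq:product} it is closed under thinning by members of $\cG$, so it carries a pair in $P$. By part 2, a pair in $P$ is canonical exactly when its domain is contained in this $f$-system.
\end{proof}

We now turn to $\ua$. Consider the linear space
\[
\cK:=\{f\in L^\infty:\la(f)=\ua(f)=0\}.
\]
Adding an element of $\cK$ does not change $\ua$, and every $\phi\le\ua$ vanishes on $\cK$. Functions that tend to $0$ lie in $\cK$. So does $f-D_af$, whose integral against $\mathrm{d}y/y$ over any interval $[x,Rx]$ is bounded by $2\|f\|_\infty|\log a|$. Moreover, $x\rho_f'(x)=f(x)-\rho_f(x)$ almost everywhere. As in \cite{KM}, this gives
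\begin{equation}
\label{eq:parts}
\int_x^{Rx}\frac{f(y)-\rho_f(y)}{y}\dd y=\rho_f(Rx)-\rho_f(x).
\end{equation}
Hence $f-\rho_f\in\cK$. It follows that $\cN\subseteq\cK$ and $\ua(f)=\ua(\rho_f)\le\ud(f)$.

\begin{proof}[Proof of Proposition \ref{prop:dense}]
For every average $Q$ of dilations, $\ua(f)=\ua(Qf)\le\ud(Qf)$. So $\ua\le\ud_\Gamma$.

Let $\Gamma$ be dense. Fix $R>1$ and $n\in\NN$, choose $a_i\in\Gamma\cap[R^{(i-1)/n},R^{i/n}]$ for $1\le i\le n$, and put $Q:=\frac1n\sum_iD_{a_i}$. The function $t\mapsto\rho_f(e^t)$ is Lipschitz with constant $2\|f\|_\infty$. Comparing a Riemann sum with its integral and using \eqref{eq:parts}, we get
\[
\rho_{Qf}(x)=\frac1n\sum_{i=1}^n\rho_f(a_ix)
\le\frac1{\log R}\int_x^{Rx}\frac{f(y)}y\dd y+2\|f\|_\infty\Big(\frac{\log R}n+\frac1{\log R}\Big).
\]
Take the limit superior in $x$, then let $n\to\infty$ and finally $R\to\infty$. This gives $\ud_\Gamma(f)\le\ua(f)$.

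If $\Gamma$ is not dense, then $\Gamma\subseteq\{s^{2k}:k\in\mathbb{Z}\}$ for some $s>1$. The set $A:=\bigcup_{k\ge0}[s^{2k},s^{2k+1})$ lies in $\Auni$, with $\alpha(A)=1/2$. For $a\in\Gamma$ the function $D_a1_A-1_A$ has bounded support. Hence $\ud_\Gamma(A)=\ud(A)=s/(s+1)>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:rep} with $p=\ud$, together with Proposition \ref{prop:dense}. First take the thinning family $\cC$, for which $\Gamma(\cC)=(0,\infty)$. We find that every $\phi\le\ua$ induces a pair on $\cM$ satisfying P1, and that $(\Auni,\alpha)$ satisfies P1. These pairs satisfy P3 because $\phi$ vanishes on $\cN$. They satisfy P2 because $S_B\le S_A$ implies $\phi(1_B-1_A)\le\ud(1_B-1_A)\le0$. So they are WTPs.

Now take the given family $\cG$. If $\Gamma(\cG)$ is dense, we obtain parts 1--3 for $WT(\cG)$. They pass to $WT$, which is contained in $WT(\cG)$ and contains the pairs just constructed. If $\Gamma(\cG)$ is not dense, then some pair in $WT(\cG)$ gives the set $A$ of Proposition \ref{prop:dense} the value $\ud_{\Gamma(\cG)}(A)>\alpha(A)$.
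\end{proof}

For Theorem \ref{thm:converse} we pass from measures to means. On $\NN$, a version of the first lemma below and the case $\cV=\cN$ of the second are due to Letavaj, Mi\v{s}\'{\i}k and Sleziak \cite{LMS}.

\begin{lemma}
\label{lem:round}
If $f,g\in L^\infty$ are nonnegative and $f+g\le1$, then there are disjoint $A,B\in\cM_\NN$ with $1_A-f\in\cN$ and $1_B-g\in\cN$.
\end{lemma}

\begin{proof}
In $J_n:=[n^2,(n+1)^2)$, $n\ge0$, assign the first $\lfloor\int_{J_n}f\rfloor$ unit intervals to $A$ and the next $\lfloor\int_{J_n}g\rfloor$ to $B$. The integrals of $1_A-f$ and $1_B-g$ over $[0,x)$ are then $O(\sqrt x)$.
\end{proof}

\begin{lemma}
\label{lem:mean}
Let $\cV$ be $\cN$ or $\cK$. Let $(\cM,\nu)$ be a probability pair with $\nu(B)=\frac12$ whenever $1_B-\frac12\in\cV$. Then $\nu$ is induced by a mean that vanishes on $\cV$.
\end{lemma}

\begin{proof}
We first show that $1_A-1_B\in\cV$ implies $\nu(A)=\nu(B)$. Removing $A\cap B$, we may assume that $A$ and $B$ are disjoint. Put $E:=(A\cup B)^c$ and $X:=E\circ\bigcup_{i\ge0}[2i,2i+1)$. By \eqref{eq:compose}, $|S_X-\frac12S_E|\le1$. Hence
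\[
1_{A\cup X}-\tfrac12=\big(1_X-\tfrac121_E\big)+\tfrac12(1_A-1_B)\in\cV.
\]
So $\nu(A)=\frac12-\nu(X)$, and by symmetry $\nu(B)=\frac12-\nu(X)$.

For $0\le f\le1$ we can now define $\phi(f):=\nu(A)$, where $A$ is any set with $1_A-f\in\cV$. By Lemma \ref{lem:round}, such a set exists and $\phi(f+g)=\phi(f)+\phi(g)$ when $f+g\le1$. Extend $\phi$ to all $f\ge0$ by $\phi(f):=n\phi(f/n)$ for any positive integer $n\ge\|f\|_\infty$, and then to $L^\infty$ by taking differences. The result is additive and positive, hence linear. It is a mean that induces $\nu$. If $h\in\cV$ and $\|h\|_\infty\le\frac12$, then $\phi(\frac12+h)=\phi(\frac12)$ by construction. So $\phi$ vanishes on $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Hahn--Banach, a coherent pair extends to a pair $(\cM,\nu)$. If it extends $\alpha$, then Lemma \ref{lem:mean} gives a mean $\phi$ that induces $\nu$ and vanishes on $\cK$. This mean is invariant under all $D_a$ and vanishes on functions that tend to $0$. Hence $\phi(f)=\phi(\rho_f)\le\ud(f)$. By Lemma \ref{lem:inv} and Proposition \ref{prop:dense}, $\phi\le\ua$, so $(\cM,\nu)$ is a WTP. The second assertion follows from this and Theorem \ref{thm:main}, since pairs on an algebra are coherent.

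For the last assertion, partition $[0,\infty)$ into the sets
\[
E_i:=\bigcup_{n\ge0,\ n\equiv i\ (\mathrm{mod}\ 4)}\big[2^{n^2}-1,\ 2^{(n+1)^2}-1\big),\qquad i=0,1,2,3.
\]
Each has $\ua(E_i)=1$. For $i\ne j$, say that $A\in\cM$ has \emph{type} $\{i,j\}$ if $\ua(A\triangle(E_i\cup E_j))=0$. A set has at most one type. If $A$ has a type, then $A^c$ has the complementary type, $\la(A)=0$ and $\ua(A)=1$.

Let $\cF$ consist of $\Auni$ and all sets that have a type. Put $\mu:=\alpha$ on $\Auni$. Give a set with a type probability $0$ if its type contains $0$, and probability $1$ otherwise. To see that this is a probability pair, let $A,B\in\cF$ be disjoint, where $B$ has a type. If $A\in\Auni$, then $\alpha(A)\le\la(B^c)=0$, so $A\cup B$ has the type of $B$. If $A$ has a type, then the two types are complementary, so $A\cup B\in\Auni$ and $\alpha(A\cup B)=1$. In both cases $\mu(A\cup B)=\mu(A)+\mu(B)$.

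The sets $E_1\cup E_2$, $E_1\cup E_3$ and $E_2\cup E_3$ each have probability $1$, while the sum of their indicators is at most $2$. So the pair is not coherent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:largest}]
Assume (a), and let $\phi\le\ua$. Then $\phi(C)=\phi(\rho_C)=c$. The function $u$ in \eqref{eq:thin} satisfies $|\phi(u)|=|\phi(\rho_u)|\le\phi(|\rho_C-c|)=0$. So $\phi(C\circ A)=c\,\phi(A)$, and (b) follows from Theorem \ref{thm:main}.

Assume (b). The identity $\phi(C\circ C)=\phi(C)^2$ holds for any $\phi_1,\phi_2\le\ua$ and for their average. Strict convexity of the square gives $\phi_1(C)=\phi_2(C)$, so $C\in\Auni$. For $A\in\Auni$, every $\phi\le\ua$ now gives $C\circ A$ the value $\alpha(C)\alpha(A)$. This is (c).

Assume (c), and write $c:=\alpha(C)$ and $\rho:=\rho_C$. Then $\rho-c\in\cK$, which proves (a) if $c=0$. Let $c>0$. We construct a set $A$ for which the product rule measures the variance of $\rho$.

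Choose $R$ such that $\int_x^{Rx}1_C(y)\dd y/y>1$ for all $x\ge1$. Then $S_C(Rx)>x$ for $x\ge1$. So the inverse $\sigma:[0,\infty)\to C$ of $S_C$ satisfies $y\le\sigma(y)\le Ry$ for $y\ge1$. For $y>0$ put $g(y):=y/\sigma(y)\in[0,1]$, so that $g(S_C(x))=\rho(x)$ for almost all $x\in C$. For $1\le s<t$, the substitution $y=S_C(x)$ and the bounds on $\sigma$ give
\[
\int_s^t\frac{g(y)}y\dd y=\int_{\sigma(s)}^{\sigma(t)}\frac{1_C(x)}x\dd x,
\qquad
\Big|\log\frac{\sigma(t)}{\sigma(s)}-\log\frac ts\Big|\le\log R.
\]
Hence $g-c\in\cK$. By Lemma \ref{lem:round} there is a set $A$ with $1_A-g\in\cN$. Then $A\in\Auni$ and $\alpha(A)=c$, and
\[
S_{C\circ A}(x)=\int_0^{S_C(x)}g(y)\dd y+o(x)=\int_0^x1_C(y)\rho(y)\dd y+o(x).
\]
Since $\alpha(C\circ A)=c^2$, we obtain $1_C\rho-c^2\in\cK$. Also $1_C\rho-\rho^2=x\rho\rho'$ lies in $\cK$, because its integrals against $\mathrm{d}x/x$ are increments of $\rho^2/2$. Therefore
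\[
(\rho-c)^2=(\rho^2-c^2)-2c(\rho-c)\in\cK,
\]
and (a) follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alone}, parts 1 and 2]
A pair bounded by $\pi$ gives bounded sets probability zero. So by Theorem \ref{thm:density}, $TH$ is exactly the collection $P$ of Theorem \ref{thm:rep} for $p=\pi$ and $\cG=\cC$. Since $\Gamma(\cC)=(0,\infty)$, parts 1 and 2 follow.
\end{proof}

As $WT\subseteq TH$, we now know that for all $A\in\cM$,
\begin{equation}
\label{eq:nested}
0\le\lb(A)\le\la(A)\le\ua(A)\le\ub(A)\le1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $A$ satisfy the bound on boundary points, and fix $R>1$. The number of jumps of $t\mapsto1_A(xe^t)$ on $[0,\log R]$ is bounded over $x\ge1$. Hence, uniformly in $x\ge1$,
\[
\frac1n\sum_{i=1}^n1_A(R^{i/n}x)=\frac1{\log R}\int_x^{Rx}\frac{1_A(y)}y\dd y+O(1/n).
\]
Apply $\pi$, let $n\to\infty$ and then $R\to\infty$. This gives $\ub(A)\le\ua(A)$. The same holds for $A^c$, and the first assertion follows from \eqref{eq:nested}.

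For the second, take open intervals $U_1,U_2,\ldots\subseteq(0,\infty)$ of total length at most $1$ whose union $G$ is dense in $(0,\infty)$. Let $G_j$ be the union of $U_1,\dots,U_j$ and their left endpoints. Put $t_1:=0$ and $t_{j+1}:=t_j+\sup G_j+j$, and set
\[
A:=\bigcup_{j\ge1}\exp(t_j+G_j)\in\cM.
\]
An interval that meets $k$ of the sets $t_j+G_j$ has length at least $k(k-1)/2$, and each of these sets has measure at most $1$. So $\int_x^{Rx}1_A(y)\dd y/y\le1+\sqrt{2\log R}$ for all $x\ge1$. Hence $A\in\Auni$ and $\alpha(A)=0$.

Let $a_1,\dots,a_n>0$. The sets $G-\log a_i$ are open, and they are dense in a common half-line. Their intersection therefore contains an interval $[s,s+\delta]$ with $\delta>0$. By compactness, $[s,s+\delta]+\log a_i\subseteq G_j$ for all $i$ and all large $j$. For those $j$, the function $\frac1n\sum_iD_{a_i}1_A$ equals $1$ on $[e^{t_j+s},e^{t_j+s+\delta}]$. Taking $\theta=e^\delta$ shows that $\pi$ gives this function the value $1$. So $\ub(A)=1$, while $\lb(A)=0$ by \eqref{eq:nested}.
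\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alone}, part 3]
By Theorem \ref{thm:rep}, the largest canonical pair has domain $\Athin$. This domain contains $\cC$ by Theorem \ref{thm:density}, and the pair is a restriction of $(\Auni,\alpha)$ by \eqref{eq:nested}. By Proposition \ref{prop:compare}, the set $\bigcup_{k\ge0}[4^k,2\cdot4^k)$ lies in $\Athin\setminus\cC$, and $\Auni\setminus\Athin$ is nonempty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
Since $1_{aA}=D_{1/a}1_A$, the first assertion follows from Theorem \ref{thm:alone} and Lemma \ref{lem:inv}. The two stated conditions are necessary by Theorem \ref{thm:density}.

Let $(\cM,\mu)$ be scale invariant and extend $\lambda$. By Lemma \ref{lem:mean} it is induced by a mean that vanishes on $\cN$. So \eqref{eq:thin} gives $\mu(C\circ A)=c\,\mu(c^{-1}A)=c\,\mu(A)$ if $\lambda(C)=c>0$, and $\mu(C\circ A)=0$ if $\lambda(C)=0$. Thus the pair lies in $TH$. A scale invariant pair on $\cM$ that is bounded by $\ud$ extends $\lambda$. It therefore lies in $WT(\cC)$, and it is a WTP by Theorem \ref{thm:main}.

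For the last assertion, use the gauge $p(f):=\lim_{t\to\infty}\esssup_{x\ge t}f(x)$ and the set $E:=\bigcup_{k\ge1}[k-\frac14,k+\frac14)$. Given $a_1,\dots,a_n>0$, Dirichlet's approximation theorem provides arbitrarily large $x$ for which every $a_ix$ is within $\frac18$ of an integer. Near such $x$ the function $\frac1n\sum_iD_{a_i}1_E$ equals $1$, so $p_{(0,\infty)}(E)=1$. By Lemma \ref{lem:inv} and Hahn--Banach, there is a dilation invariant $\phi\le p$ with $\phi(E)=1$. The induced pair on $\cM$ satisfies P3. As $\lambda(E)=\frac12$, it fails P1 by Theorem \ref{thm:density}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{The questions of Kerkvliet and Meester}

Section 6.3 of \cite{KM} lists six questions. In the same order, the answers are as follows.
\begin{itemize}
\item An extension of $(\Auni,\alpha)$ need not be a WTP. It is a restriction of a WTP exactly when it is coherent (Theorems \ref{thm:main} and \ref{thm:converse}).
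\item All WTPs are coherent, so the two collections studied in \cite{KM} coincide (Theorem \ref{thm:main}).
\item Each WTP extends to a WTP on $\cM$ (Theorem \ref{thm:main}).
\item The possible probabilities of $A$ form the interval $[\la(A),\ua(A)]$, whether or not coherence is imposed (Theorem \ref{thm:main}).
\item P2 is not redundant (Proposition \ref{prop:compare}). The pairs with P1 and P3 are the restrictions of the functionals $\phi\le\ub$ to $f$-systems closed under thinning by members of $\cC$. Such a pair fails to be a WTP exactly when some set receives more than its upper density (Theorems \ref{thm:main} and \ref{thm:alone}).
\item On $\cM$, weak thinnability is equivalent to scale invariance together with the bound by upper density. Scale invariance with P3 is strictly weaker (Proposition \ref{prop:scale}).
\end{itemize}

\subsection{Larger canonical domains}

By Theorem \ref{thm:largest}, every additional thinning set that $(\Auni,\alpha)$ admits is already admitted by every WTP on $\cM$. Adding such sets to P1 cannot enlarge the canonical domain.

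Other symmetries can. Write $A^\gamma:=\{x^\gamma:x\in A\}$, and consider the WTPs with $A^\gamma\in\cF$ and $\mu(A^\gamma)=\mu(A)$ for all $A\in\cF$ and $\gamma>0$. The operators $f(x)\mapsto f(x^\gamma)$ commute and preserve $\ua$. By Markov--Kakutani, some $\phi\le\ua$ is invariant under all of them. Such functionals are familiar from the theory of Dixmier traces \cite{CPS}. Applying the same fixed point theorem to the extensions given by Theorem \ref{thm:main} shows that each of the WTPs under consideration is induced by such a $\phi$. So the sets on which all these functionals agree form the largest canonical domain for this class. It contains $\Auni$, and also
\[
A:=\bigcup_{n\ge0}\big[2^{4^n},2^{2\cdot4^n}\big).
\]
Indeed, $A$ and $A^2$ partition $[2,\infty)$, so $A$ must have probability $1/2$, although $\la(A)=0$ and $\ua(A)=1$.

\subsection{Remaining questions}

The two disjoint sets in Theorem \ref{thm:main} are used only to prove \eqref{eq:dom}. They are automatically present if $\cG$ is closed under complements and $\Gamma(\cG)$ is dense. We have not determined whether they are needed for other families. Also, our description of $\Athin$ involves the infimum \eqref{eq:pGamma}, and a criterion in terms of the endpoints of a set would be more convenient. Talagrand's functions that have a unique invariant mean without being Riemann measurable \cite{Tal} suggest that such a criterion may not be simple.

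\end{document}
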